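\documentclass[prl,aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{All-Flux Quantum Charge Pumps in Arbitrary One-Dimensional Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quantum charge pump can be operated by time-varying fluxes alone, with all hopping strengths and on-site energies held fixed. The Creutz ladder provides an example that carries two charges per cycle. Here we determine all one-dimensional tight-binding lattices that admit such a pump. The criterion is necessary and sufficient, allows any number of bands and any finite hopping range, and is read off from the graph of one unit cell. Whenever it is met, two varying Peierls phases suffice to pump exactly one charge. For a class that includes all planar strips, we also determine when the pump can be an insulator at every instant. For the Creutz ladder we find the exact range of hopping strengths that allows pumping by fluxes, and we give an explicit unit-charge cycle. Square and triangular strips with one site per leg in the cell never pump, whereas every lattice containing a closed loop can pump once its cell is tripled.
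\end{abstract}
\maketitle

{\it Introduction\,--}
A filled band that is driven slowly around a cycle transports an integer charge, equal to its Chern number \cite{Thouless}. In the usual realizations, modeled on the Rice-Mele chain \cite{RM}, the drive changes bond strengths and site energies \cite{Citro}. Sun and Lim showed that neither has to change \cite{SunLim}. In a generalized Creutz ladder \cite{Creutz}, they found that a cycle of two fluxes transports two charges, and they called this an all-flux pump. Their example raises three questions. Which lattices can be pumped in this way? How small can the pumped charge be? How many fluxes and bonds are needed?

Other examples are known. Ladders with a spatially periodic flux have nonzero Chern numbers \cite{GSun}, and a flux threaded through a tube drives Laughlin's pump \cite{Laughlin,Zeng}. Lv {\it et al.} studied further cycles in the Creutz ladder, including a unit pump that varies a phase together with a hopping strength \cite{Lv}. The closest general work is that of Avron, Raveh and Zur on finite networks \cite{ARZ}. They related Chern numbers in flux space to level crossings, brought out the role of three independent fluxes, and classified networks built from three triangles. To our knowledge, no criterion has been given for an arbitrary lattice.

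In this Letter we give that criterion. Every all-flux pump requires one of two small structures in the unit cell. The first is a pair of sites joined by three interfering bonds, as in the Creutz ladder. The second is a ring of three sites. In both, further cycles turn fluxes into effective site energies. A lattice that can be contracted to one of these structures, with suitable windings, pumps a single charge. In any other lattice the Chern number vanishes for every flux cycle and every choice of strengths.

We first describe the relevant features of a lattice. We then state the classification and its consequences, and finally solve the Creutz ladder at prescribed strengths. Complete proofs are in the Supplementary material.

{\it Topological characteristics of the lattice\,--}
Consider a connected periodic lattice with finitely many sites and bonds per cell. Each bond joins two distinct sites, and no two bonds join the same pair. Identifying sites that differ by a translation gives a finite graph $G$, which may have loops and parallel edges. An oriented edge $e$ carries an integer label $g_e$, the number of cells that it advances. The Bloch Hamiltonian is
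\begin{align}
H(k,t)={}&\sum_v\varepsilon_v|v\rangle\langle v|\nonumber\\
&-\sum_{e:\,v\to u}J_e\big[e^{i(g_ek+\alpha_e(t))}|u\rangle\langle v|+\text{H.c.}\big].
\label{H}
\end{align}
The strengths $J_e>0$ and the energies $\varepsilon_v$ are constant. The phases $\alpha_e(t)$ are smooth and periodic modulo $2\pi$.

Let $E_1\le E_2\le\dots$ be the bands. As in Ref.~\cite{SunLim}, we require that $E_n(k,t)<E_{n+1}(k,t)$ for some $n$ and all $k,t$. The lowest $n$ bands then have a Chern number $\mathcal C$ on the $(k,t)$ torus. When they are filled, $\mathcal C$ is the charge pumped per adiabatic cycle. We call the cycle an {\it all-flux pump} if $\mathcal C\neq0$. We call it {\it insulating} if, in addition, $\max_kE_n<\min_kE_{n+1}$ at every $t$.

The {\it winding} of a cycle of $G$ is the sum of its labels. Loops count as cycles, and so do digons, which are pairs of parallel edges. Since the lattice is connected, the windings have greatest common divisor one. A subgraph is called winding if it contains a cycle of nonzero winding.

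The graph $G$ splits into {\it blocks}: its loops, its bridges, and its maximal 2-connected loopless pieces \cite{Diestel}. Each cycle lies in one block. Deleting the edges of a block $B$ leaves one connected {\it branch} rooted at each vertex of $B$. Let $m$ be the number of these branches that contain a cycle, and $w$ the number that are winding. A {\it melon} consists of two vertices, its poles, joined by three or more otherwise disjoint paths.

We call $B$ {\it active} in the following three cases.
\begin{itemize}
\item[(a)] $B$ is winding, and it is neither a single cycle nor a melon with $m=0$.
\item[(b)] $B$ is a single winding cycle with at least three vertices, and $m\ge2$.
\item[(c)] $B$ is not winding, has at least three vertices, and $w\ge2$.
\end{itemize}

{\it Quantum pumps and pumped charges\,--}
Our main result is the following.

{\bf Theorem 1.} {\it A lattice admits an all-flux pump, for some choice of the constants $J_e$ and $\varepsilon_v$, if and only if $G$ has an active block. In that case there is an open set of constants for which a cycle of only two phases $\alpha_e$ gives the lowest band $|\mathcal C|=1$.}

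Repeating or reversing this cycle yields every integer. The stronger requirement of a true gap changes only case (c).

{\bf Theorem 2.} {\it Suppose that every winding block of $G$ contains a cycle of winding $\pm1$. The lattice admits an insulating all-flux pump if and only if $G$ has a block of type (a), of type (b), or of type (c) with $w\ge3$. Two varying phases again suffice for $|\mathcal C|=1$.}

The hypothesis holds for every lattice drawn periodically in a strip without crossings, because a simple closed curve in an annulus winds at most once. It also holds for the Creutz ladder. An example in the Supplementary material shows that it cannot be dropped.

The two directions have different origins. Without an active block, the Hamiltonian can be deformed into hopping on a tree, where all phases are removable. The only exception is a melon with trees attached, whose levels generically never cross. With an active block, we make selected bonds very strong, which contracts $G$ to two or three vertices. The contracted model has a single Weyl point above a suitable point of flux space, and a small flux cycle around that point pumps one charge.

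Table~\ref{tab} applies the criterion to familiar lattices. Many fluxes are not enough: a square or triangular strip of any width never pumps. On the other hand, an active block forces $G$ to have at least three independent cycles. A pump with $N$ sites per cell therefore needs at least $N+2$ bonds per cell. The Creutz ladder has five bonds on two sites, and removing one leg gives a four-bond pump that attains the bound.

\begin{table}[b]
\caption{Examples. The strips and tubes have one site per leg in the unit cell.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcc}
Lattice & Active block & Insulating pump\\
\hline
Square strip, any width & none & no\\
Triangular strip, any width & none & no\\
Sawtooth or diamond chain & none & no\\
Creutz ladder & (a) & yes\\
Creutz ladder minus one leg & (a) & yes\\
Two-leg ladder, doubled cell & (a) & yes\\
Square tube, three or more legs & (c), $w\ge3$ & yes\\
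Ladder, triangle on each rung & (c), $w=2$ & no\\
\end{tabular}
\end{ruledtabular}
\end{table}

The answer depends on the unit cell, which the strengths, energies and phases must all respect. A modest enlargement always suffices.

{\bf Corollary.} {\it Every lattice that contains a closed loop of bonds admits an all-flux pump when its cell is enlarged by any factor $q\ge3$. A factor of two does not always suffice.}

{\it Unit pump in the Creutz ladder\,--}
For ladders we can also decide the question at prescribed strengths. Take legs $J_a,J_b$, a rung $J_Y$, diagonals $J_D,J_D'$, and an energy difference $\Delta$ between the legs. Here strengths may vanish.

{\bf Theorem 3.} {\it This ladder admits an all-flux pump if and only if}
\begin{equation}
\begin{gathered}
2\max(J_Y,J_D,J_D')<J_Y+J_D+J_D',\\
|\Delta|<2(J_a+J_b).
\end{gathered}
\label{tri}
\end{equation}
{\it Whenever these inequalities hold, it admits one with $|\mathcal C|=1$.}

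The model of Ref.~\cite{SunLim} has $J_a=J_b=J_X>0$, $J_D'=J_D$ and $\Delta=0$. Equation~(\ref{tri}) then reads $0<J_Y<2J_D$. Thus the threshold $J_D=J_Y/2$ found there cannot be lowered by any other flux cycle with the same unit cell. The pumped charge, however, can be halved at the same strengths.

To see this explicitly, keep the phases $\pm\theta$ on the legs and $\phi$ on the rung, and add a common phase $\chi$ to both legs. The diagonal entries of $H$ become $-2J_X\cos(k+\chi\mp\theta)$. The diagonal bonds make $\chi$ a third independent flux. At $\theta=\pi/2$ we have $H=-\bm h\cdot\bm\sigma$, with
\begin{equation}
\bm h=\big(2J_D\cos k+J_Y\cos\phi,\;J_Y\sin\phi,\;2J_X\sin(k+\chi)\big).
\end{equation}
Put $\kappa=\arccos(J_Y/2J_D)\in(0,\pi/2)$. The bands touch only when $\phi\in\{0,\pi\}$ and $\chi\equiv\pm\kappa$ modulo $\pi$. At $(\chi,\phi)=(\kappa,0)$ they touch only at $k=\pi-\kappa$. The Jacobian of $\bm h$ there has modulus $4J_XJ_YJ_D\sin\kappa\neq0$. Hence the cycle
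\begin{equation}
\chi=\kappa+r\cos\omega t,\qquad\phi=r\sin\omega t,
\end{equation}
with $0<r<\min(2\kappa,\pi-2\kappa)$, encloses one Weyl point and has $|\mathcal C|=1$. The spectrum is $\pm|\bm h|$, so a Fermi level fixed at zero stays in the gap throughout. The only added experimental requirement is independent control of the two leg phases.

{\it Conclusion and outlook\,--}
We have characterized the one-dimensional lattices that can be pumped by fluxes alone, and shown that each of them can pump a single charge. The results concern noninteracting particles in the adiabatic limit. Two questions remain open. One is the criterion at prescribed strengths beyond the two-leg ladder. The other is the insulating criterion for lattices outside the hypothesis of Theorem 2.

\widetext
\newpage
\section{Supplementary material}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

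Two operations leave $\mathcal C$ unchanged. The first is conjugation of $H$ by a unitary that is continuous and periodic in $(k,t)$. This includes reassigning sites to other cells, by which we can set all labels to zero on any non-winding subgraph. The second is any sufficiently small periodic Hermitian perturbation, since the gap has a positive minimum on the torus. The perturbation need not preserve the form (\ref{H}).

We use three standard facts about graphs \cite{Diestel}.
\begin{itemize}
\item The blocks and the vertices shared between blocks form a tree.
\item A subgraph of a 2-connected graph that contains a cycle, and is not the whole graph, has an {\it ear}. This is a path of new edges that meets the subgraph exactly in its two distinct ends.
\item In a 2-connected graph any two vertices lie on a cycle. A vertex off a cycle is joined to it by two paths that share only their starting point and meet the cycle only at their ends.
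\end{itemize}
The {\it core} of $G$ is the smallest subtree of the block tree that contains all winding blocks. A non-winding block of the core lies between two winding blocks, so it has $w\ge2$. The rest of $G$ consists of non-winding pieces, each attached to the core at one vertex.

\section{Lattices that do not pump}

{\bf Lemma 1.} {\it Suppose that the off-diagonal entries of a continuous periodic family $H(k,t)$ are supported on the edges of a tree, and that none of these entries ever vanishes. Then $\mathcal C=0$.}

{\it Proof.} Working outward from a root, remove the phase of each entry by a diagonal unitary. This unitary is continuous and periodic. The resulting matrix is real, and so is its band projector. Complex conjugation reverses $\mathcal C$, so $\mathcal C=0$. $\square$

\medskip
We now prove the necessity in Theorem 1. Assume that $G$ has no active block. Either some winding block is a melon with $m=0$, or every winding block is a single cycle.

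\medskip
{\it Case of a melon.} Here $G$ is a melon with $p$ paths and poles $s,s'$, with trees attached. Removing the $p$ melon edges at $s$ leaves a forest. We can therefore gauge all phases onto these edges and write $H=H(\xi)$, where $\xi(k,t)$ lies in the $p$-torus $\mathbb T^p$ and $H(-\xi)=H(\xi)^*$.

Diagonalize each component of $G-\{s,s'\}$ by a constant real rotation. Each resulting mode couples to $s'$ with a real constant amplitude, and to $s$ with an amplitude of constant modulus. Perturb the constants so that the mode energies are distinct and all couplings to $s'$ are nonzero.

Let $H^{(s)}$ be $H$ with the row and column $s$ deleted, and define $H^{(s')}$ likewise. The matrix $H^{(s)}$ is constant. None of its eigenvectors vanishes at $s'$: such a vector would be a single mode, and every mode couples to $s'$. Its eigenvalues are therefore simple and strictly increasing in $\varepsilon_{s'}$. The matrix $H^{(s')}$ describes a star centered at $s$, so its spectrum depends on neither $\xi$ nor $\varepsilon_{s'}$. A small shift of $\varepsilon_{s'}$ thus makes the two spectra disjoint.

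By interlacing, a multiple eigenvalue of $H(\xi)$ would belong to both spectra. Hence $H(\xi)$ has simple spectrum on all of $\mathbb T^p$, and the lowest $n$ bands form a bundle over $\mathbb T^p$. We finish with a time-reversal argument, as in the theory of networks \cite{ARZ}. The map $\xi\mapsto-\xi$ takes the bundle to its conjugate, which reverses the Chern class. It also acts as the identity on the torsion-free group $H^2(\mathbb T^p;\mathbb Z)$. The Chern class is therefore zero, and so is its pullback $\mathcal C$.

\medskip
{\it Case of cycles and bridges.} Every winding block is now a loop, a digon, or a longer cycle with $m\le1$. Every non-winding block of the core has two vertices. It is a bridge, because a non-winding digon would be a double bond of the lattice. Loops contribute only to the diagonal, and bridges give entries that never vanish. We treat the remaining parts as follows.

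(i) A digon gives an entry $Je^{i\xi}+J'e^{i\xi'}$. After a small change that makes $J\ne J'$, this entry never vanishes.

(ii) For a longer cycle, let $u$ be the root of the branch that contains a cycle, or any vertex if $m=0$. The other vertices of the cycle, with their branches, form a tree that is joined to the rest of $G$ only by two edges at $u$. Gauge the matrix of this tree to a constant and diagonalize it. Each mode then couples only to $u$, with amplitude $ce^{i\xi}+c'e^{i\xi'}$, where $c$ and $c'$ are constants. Perturb them so that $|c|\ne|c'|$. Each mode is now a leaf whose coupling never vanishes.

(iii) Consider a remaining non-winding piece attached at a core vertex $u$, and set its labels to zero. Its matrix $A(t)$ and its coupling vector $b(t)$ to $u$ do not depend on $k$. A multiple eigenvalue of $A$ is a condition of codimension three \cite{vNW}. Orthogonality of a simple eigenvector to $b$ has codimension two. A small perturbation of the closed curve $(A(t),b(t))$ avoids both. Complex line bundles over a circle are trivial, so the eigenvectors can be chosen periodic in $t$. In this basis each mode is again a leaf whose coupling never vanishes.

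The result satisfies the hypothesis of Lemma 1, so $\mathcal C=0$. This proves the necessity in Theorem 1.

\medskip
{\it Insulating pumps.} For the necessity in Theorem 2, we must also allow non-winding core blocks with $w=2$. Choose a smooth periodic Fermi level $\mu(t)$ in the gap. Then $M=H-\mu$ is invertible, and $\mathcal C$ is the Chern number of its negative subspace. All maximal negative subbundles of a nondegenerate Hermitian form are isomorphic. Hence $\mathcal C$ is also unchanged by $M\to S^\dagger MS$, for any continuous, periodic and invertible $S$.

Let $u,v$ be the roots of the two winding branches of such a block. Let $I$ consist of its other vertices and their branches. After relabeling, the entries of $M$ on $\{u\}\cup I\cup\{v\}$ are independent of $k$, except for $M_{uu}$ and $M_{vv}$.

Perturb the coupling vector $b(t)$ from $u$ to $I$ so that it never vanishes. Rotate $I$ by a periodic unitary so that $b$ points along one basis vector, labeled $1$. The terms of the quadratic form that connect $u$ to $I\cup\{v\}$ are then
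\begin{equation}
\psi_u^*\big(|b|\,\psi_1+M_{uv}\psi_v\big)+\text{c.c.}
\end{equation}
The substitution $\psi_1\to\psi_1-(M_{uv}/|b|)\psi_v$ removes $M_{uv}$. It changes the other entries on $I\cup\{v\}$ only by functions of $t$. Within this part of the graph, $u$ is now joined only to $1$.

Repeat the step with $1$ in place of $u$, until $I$ is exhausted. Finally, perturb the last coupling to $v$, which is a function of $t$ alone, so that it never vanishes. The block has become a path with nonvanishing entries. Steps (i)--(iii) and Lemma 1, applied to $M$, give $\mathcal C=0$. This proves the necessity in Theorem 2.

\section{Construction of unit pumps}

Let $F$ be a spanning forest of $G$, with its labels set to zero. The contracted graph $G/F$ has one vertex for each tree of $F$ and retains all other edges. Its windings still have greatest common divisor one. The next lemma uses the strong-bond limit familiar from Colin de Verdi\`ere's work on graph minors \cite{CdV}.

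\medskip
{\bf Lemma 2.} {\it Suppose that $G/F$, possibly with some edges deleted, has an all-flux pump. Then $G$ has one with the same $\mathcal C$ and the same varying phases. If the first is insulating, so is the second.}

{\it Proof.} Let $H'$ be the given pump, with constants $J'_e$ and $\varepsilon'_X$, and let $N_X$ be the number of vertices of the tree $X$. Give the edges of $F$ strength $\Lambda$ and phase zero. For $v\in X$ put $\varepsilon_v=\Lambda\deg_Fv+\varepsilon'_X$. A retained edge between trees $X$ and $X'$, possibly equal, gets strength $(N_XN_{X'})^{1/2}J'_e$ and keeps its phase. A deleted edge gets strength $\delta$.

Then $H=\Lambda L+W$, where $L$ is the graph Laplacian of $F$ and $W$ is independent of $\Lambda$. The kernel of $L$ is spanned by the vectors $N_X^{-1/2}\sum_{v\in X}|v\rangle$. On this kernel $W$ compresses to $H'+O(\delta)$. As $\Lambda\to\infty$ and $\delta\to0$, the low bands and the projector below the gap converge uniformly to those of $H'$. $\square$

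\medskip
{\bf Lemma 3.} {\it Let $x,y$ be the deviations of two phases from reference values. Suppose that at $x=y=0$ the two lowest bands touch only at $k=0$, in an exactly double level $E_*$. Suppose that, to first order, $H-E_*$ acts on this level as $\ell+\bm h\cdot\bm\sigma$, where $\bm h$ is an invertible linear function of $(k,x,y)$. Then a small circle in the $(x,y)$ plane gives the lowest band $|\mathcal C|=1$. The pump is insulating if, at $x=y=0$ and for some $c>0$,}
\begin{equation}
E_1(k)\le E_*-c|k|,\qquad E_2(k)\ge E_*+c|k|\qquad(|k|\le\pi).
\label{cone}
\end{equation}

{\it Proof.} Near the origin the two bands are $E_*+\ell\pm|\bm h|+O(k^2+x^2+y^2)$. For a small radius $r$, the origin is therefore the only touching in the solid torus $x^2+y^2\le r^2$. By Stokes' theorem, $\mathcal C$ equals the Berry flux through a small sphere around the origin, in units of $2\pi$. This is $\pm1$ \cite{Simon}.

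Now assume (\ref{cone}), which implies $|\partial_k\ell|<|\partial_k\bm h|$. Let $k_*$ minimize $|\bm h|$ at fixed $(x,y)$, and put $\mu=E_*+\ell(k_*,x,y)$. To first order, both bands are separated from $\mu$, on opposite sides, by at least
\begin{equation}
\sqrt{|\bm h(k_*,x,y)|^2+|\partial_k\bm h|^2(k-k_*)^2}-|\partial_k\ell|\,|k-k_*|.
\end{equation}
This function of $(k,x,y)$ is homogeneous of degree one and positive away from the origin. It therefore dominates the quadratic error in a fixed neighborhood of the origin. For $k$ outside that neighborhood, (\ref{cone}) keeps the bands on opposite sides of $\mu=E_*+O(r)$ when $r$ is small. $\square$

\medskip
In a contracted graph, a loop $j$ with label $l_j$ has a complex amplitude $z_j\neq0$, which we may choose freely. We choose the on-site energies so that the diagonal entries at the reference phases are
\begin{equation}
V_v(k)=2\,\mathrm{Re}\sum_{j\text{ at }v}z_j\big(e^{il_jk}-1\big).
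\end{equation}
Varying the phase of loop $j$ changes $V_v(0)$ at the rate $-2\,\mathrm{Im}\,z_j$. Below, ``generic'' means outside a set of measure zero. In particular we take every $\mathrm{Im}\,z_j\neq0$.

\medskip
{\it Case (a).} Choose a winding cycle $Z\subset B$. For Theorem 2, choose it with winding $\pm1$. An ear turns $Z$ into a melon. Add paths between its poles $s,s'$ until the melon $\Theta\subset B$ is maximal.

Suppose first that $\Theta\ne B$. Then $\Theta$ has an ear, and by maximality its ends are not the two poles. Name the poles so that $s'$ is not an end. Take as one tree $\Theta-s'$, together with all but one edge of the ear. Take $\{s'\}$ as a second tree, and extend the two to a spanning forest $F$. The omitted edge of the ear becomes a loop of $G/F$.

If instead $\Theta=B$, start from the trees $\Theta-s'$ and $\{s'\}$. Now $m\ge1$, and a branch containing a cycle supplies a loop.

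In both cases $G/F$ has two vertices, at least one loop, and $p\ge3$ edges between the vertices. Their labels $g_i$ are not all equal, because two of them differ by the winding of $Z$. Let $d$ be the greatest common divisor of the differences $g_i-g_1$. Then $d$ and the $l_j$ have greatest common divisor one. The Hamiltonian is
\begin{equation}
H=\begin{pmatrix}V_1&f\\f^*&V_2\end{pmatrix},\qquad f(k)=\sum_{i=1}^pc_ie^{ig_ik}.
\label{two}
\end{equation}
Choose the complex amplitudes $c_i$ generically in the hyperplane $\sum_ic_i=0$. Then they are nonzero, they do not lie on one real line, and $\sum_ig_ic_i\ne0$.

If $dk\notin2\pi\mathbb Z$, the equation $f(k)=0$ imposes two further real conditions on the $c_i$. As $k$ varies, these sweep out a set of measure zero. So $f$ vanishes only where $dk\in2\pi\mathbb Z$. At each of the finitely many such $k\not\equiv0$, some loop has $l_jk\notin2\pi\mathbb Z$. Hence $V_1(k)\ne V_2(k)$ there for generic $z_j$. The bands therefore touch only at $k=0$.

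Let $x$ be the phase of an edge for which $c_i/\sum_{i'}g_{i'}c_{i'}$ is not real, and let $y$ be the phase of a loop. At the origin, $\partial_kf$ and $\partial_xf$ are independent over the reals, $\partial_yf=0$, and $\partial_y(V_1-V_2)\ne0$. Lemma 3 applies.

For Theorem 2 we have $d=1$, so $|f(k)|\ge c|k|$ for some $c>0$. Multiply all $z_j$ by a small $\eta>0$. Then $V_v=O(\eta|k|)$, and (\ref{cone}) holds.

\medskip
{\it The three-site ring.} Cases (b) and (c) will reduce to
\begin{equation}
H=\begin{pmatrix}V_1&1&e^{i\Phi}\\1&V_2&1\\e^{-i\Phi}&1&V_3\end{pmatrix},\qquad\Phi=g_0k+\Phi_0,
\label{ring}
\end{equation}
where $g_0$ is the winding of the ring. Its lowest level $E$ is double exactly when $H-E=\psi\psi^\dagger$ for some vector $\psi$. The off-diagonal entries have modulus one, which forces all $|\psi_v|=1$. The touching condition is thus
\begin{equation}
\Phi\equiv0,\qquad V_1=V_2=V_3.
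\label{touch}
\end{equation}
At $\Phi=0$ and $V_v=0$ the double level is $E_*=-1$. It has the basis $(1,\zeta^{\pm1},\zeta^{\pm2})/\sqrt3$, with $\zeta=e^{2\pi i/3}$. First-order perturbation theory gives
\begin{equation}
\ell=\tfrac13(V_1+V_2+V_3),\qquad h_1-ih_2=\tfrac13(V_1+\zeta V_2+\zeta^2V_3),\qquad h_3=\Phi/\sqrt3 .
\label{first}
\end{equation}
So $\bm h$ is an invertible linear function of $(\Phi,\,V_1-V_3,\,V_2-V_3)$.

\medskip
{\it Case (b).} Cut $B$ into three arcs, with the roots of two branches that contain cycles in different arcs. Extend the arcs to a spanning forest. Contraction gives (\ref{ring}) with $g_0\ne0$ and with loops at vertices 1 and 2, and possibly at 3. Set $\Phi_0=0$.

The condition $\Phi\equiv0$ holds at finitely many $k$. At each such $k\not\equiv0$, some loop has $l_jk\notin2\pi\mathbb Z$, so (\ref{touch}) fails for generic $z_j$. Let $x$ and $y$ be the phases of a loop at vertex 1 and a loop at vertex 2. The Jacobian of $(\Phi,V_1-V_3,V_2-V_3)$ with respect to $(k,x,y)$ is triangular with nonzero diagonal. Lemma 3 applies.

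For Theorem 2 we have $g_0=\pm1$. Without the loops, the bands are $2\cos[(k+2\pi j)/3]$ with $j=0,1,2$, and they satisfy (\ref{cone}). Loops scaled by a small $\eta$ add $O(\eta|k|)$, which preserves (\ref{cone}).

\medskip
{\it Case (c).} Let $u_1,u_2$ be roots of winding branches, and let $u_3$ be a third vertex of $B$. Take a cycle in $B$ through $u_1$ and $u_2$. If it contains $u_3$, cut it into three arcs, each containing one $u_i$. Otherwise join $u_3$ to it by two paths with distinct ends. Cut the cycle into two arcs, each containing one of $u_1,u_2$ and one of these ends. The two paths without their ends form a third tree.

Either way we have three disjoint, pairwise adjacent trees, one containing each $u_i$. Extend them to a spanning forest, and set the labels to zero on the forest and on $B$. After contraction, delete all edges of $B$ except one triangle. We obtain (\ref{ring}) with $g_0=0$ and with winding loops at vertices 1 and 2. The $l_j$ have greatest common divisor one. Take $x=\Phi_0$.

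For all but finitely many $k$, the equations $V_1=V_2=V_3$ impose two independent real conditions on the $z_j$. These sweep out a set of measure zero as $k$ varies. At each remaining $k\not\equiv0$ they impose at least one condition. For generic $z_j$, therefore, (\ref{touch}) holds at $x=0$ only for $k=0$.

Let $y$ be the phase of a loop at vertex 1. At the origin $\partial_y(V_1-V_3)\ne0$ and $\partial_y(V_2-V_3)=0$. Generically $\partial_k(V_2-V_3)\ne0$. Lemma 3 applies.

For Theorem 2 we have $w\ge3$, and we take $u_3$ to be the root of a third winding branch. In each of the three branches, let the forest contain all but one edge of a cycle of winding $\pm1$. Keep only the triangle and the three resulting loops, and choose
\begin{equation}
V_v(k)=\eta\big[\cos(k+\vartheta+2\pi v/3)-\cos(\vartheta+2\pi v/3)\big],\qquad v=1,2,3.
\end{equation}
For generic $\vartheta$ the derivative conditions above hold. By (\ref{first}), the two lowest bands at $x=y=0$ are $-1\pm\eta|\sin(k/2)|+O(\eta^2k^2)$. Hence (\ref{cone}) holds for small $\eta$.

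\medskip
In all three cases, Lemma 2 lifts the pump to $G$. It survives small changes of the constants. This completes the proofs of Theorems 1 and 2. $\square$

\section{Ladders with prescribed strengths}

The ladder of Theorem 3 has the form (\ref{two}), with
\begin{equation}
f=c_-e^{-ik}+c_0+c_+e^{ik},\qquad(|c_-|,|c_0|,|c_+|)=(J_D,J_Y,J_D').
\end{equation}
The diagonal entries now have prescribed constant parts, and $|V_1-V_2-\Delta|\le R$ with $R=2(J_a+J_b)$.

Suppose that the first inequality in (\ref{tri}) fails. A slight increase of the largest of the three strengths makes $f$ nowhere zero. If the second fails, a slight increase of $|\Delta|$ makes $V_1-V_2$ nowhere zero. In either case the Bloch vector misses a point of the sphere, so $\mathcal C=0$.

Conversely, assume (\ref{tri}). Choose the phases so that $c_-,c_0,c_+$ sum to zero and form a nondegenerate triangle. Then
\begin{equation}
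e^{ik}f=(e^{ik}-1)(c_+e^{ik}-c_-).
\end{equation}
So $f$ has a simple zero at $k=0$ and at most one other real zero $k_1$. Since $c_-/c_+$ is not real, $k_1\not\equiv-k_1$.

Choose the leg phases so that $V_1-V_2=\Delta+R\cos(k+\vartheta)$, with $\cos\vartheta=-\Delta/R$. This function vanishes only at $k\equiv0$ and $k\equiv-2\vartheta$. For at least one sign of $\vartheta$, the second zero differs from $k_1$. The bands then touch only at $k=0$. Choose $x$ as in case (a), and let $y$ be the phase of a leg of nonzero strength. Since $\sin\vartheta\neq0$, Lemma 3 gives $|\mathcal C|=1$. $\square$

\section{Enlarged cells and the hypothesis of Theorem 2}

{\it Proof of the Corollary.} Let $G_q$ be the graph of the enlarged cell. It has at least two independent cycles, since otherwise the lattice would be a tree. Translation by the original cell gives an action of $\mathbb Z_q$ on $G_q$, which is free on vertices and preserves the core.

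A finite tree has a central node or a central edge. In the core, the two ends of an edge are of different kinds, so some node is invariant. This node cannot be a vertex of $G_q$, so it is a block $B$. The number of vertices of $B$ and the number $m$ are both multiples of $q\ge3$. There are three possibilities.
\begin{itemize}
\item If $B$ is not winding, then $w\ge2$ because it lies in the core. It is of type (c).
\item If $B$ is a winding cycle, then $m\ne0$ because $G_q$ has another cycle. So $m\ge3$, and it is of type (b).
\item Otherwise $B$ is of type (a). It cannot be a melon, whose two poles would form an invariant pair.
\end{itemize}
Theorem 1 now gives a pump.

For $q=2$, take the chain with first- and second-neighbor hopping. Its doubled cell is a digon with a loop at each vertex, which has no active block. $\square$

\medskip
{\it The hypothesis of Theorem 2 is needed.} Take a nearest-neighbor chain of sites $a_j$, and join an extra site $b_j$ to $a_j$, $a_{j+2}$ and $a_{j+4}$. This lattice has a block of type (a), all of whose windings are even.

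Set the energy of $b_j$ to zero. In (\ref{two}) we then have $V_2=0$ and $V_1(k)+V_1(k+\pi)=2\varepsilon_a$, and $|f|$ has period $\pi$. The bands satisfy $E_1\le0\le E_2$. Suppose that $f(k)=0$ and $V_1(k)V_1(k+\pi)\le0$ at some instant. Then both bands reach zero, and there is no true gap.

In an insulating cycle, therefore, $V_1$ has the sign of $\varepsilon_a$ at every zero of $f$. The Bloch vector misses a pole of the sphere, and $\mathcal C=0$. This lattice pumps by Theorem 1, but never as an insulator.

\end{document}
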